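# Logarithmic Simpson Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simpson's moduli space of semistable sheaves on a log smooth family is projective, but its sheaves need not be log flat. We construct a moduli space which is still projective, agrees with Simpson's where the log structure is trivial, and parameterizes log flat sheaves on expansions. We do this for sheaves of dimension at most one on normal crossings degenerations and pairs of any dimension, and for every Hilbert polynomial on nodal degenerations. Strictly semistable sheaves are allowed. As applications, we compute genus zero Gopakumar–Vafa invariants on the special fiber of a degeneration, and we give smooth modular compactifications of spaces of one-dimensional sheaves on log Calabi–Yau surfaces.

**Contents.** 1. Introduction. 2. Expansions. 3. Transverse Supports. 4. Log Flat Sheaves. 5. Examples and Applications. 6. Stacks.

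## 1. Introduction

Let $f:X\to S$ be a projective, log smooth morphism of log schemes, with $S$ quasi-projective over an algebraically closed field $k$ of characteristic zero. Let $H$ be a relatively ample line bundle and $P$ a Hilbert polynomial of degree $d$. The $H$-semistable sheaves with Hilbert polynomial $P$ have a moduli space projective over $S$ [Si]. For degeneration arguments one wants the sheaves to be *log flat* in the sense of Gillam [Gi]. Such sheaves are perfect, and on a nodal degeneration they can be glued from their restrictions to the components [Gi, §4.7]. But log flatness is an open condition, and imposing it destroys properness. The purpose of this paper is to restore properness by letting $X$ expand.

Put $\mathscr A^r=[\mathbb A^r/\mathbb G_m^r]$. We assume throughout that there are strict maps $X\to\mathscr A^r$ and $S\to\mathscr A^l$ such that $f$ lies over a monomial map $\mathscr A^r\to\mathscr A^l$. This holds for simple normal crossings pairs and for log smooth maps between them, including degenerations with multiple components.

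Let $S^\circ\subseteq S$ be the locus where the log structure is trivial. We say $f$ has *no boundary* if it is strict over $S^\circ$. We say $f$ has *rank at most one* if the stalks of $\overline{\mathcal M}{}^{\rm gp}_{X/S}$ have rank at most one, as they do for a nodal degeneration in the sense of [Gi, §4.1]. We call $P$ *primitive* if its values on $\mathbb Z$ have greatest common divisor one. Expansions are defined in §2.1. As in [MR], they need not be proper, and sheaves on them are required to have proper support.

**Main Theorem.** *Assume that $d\le1$, or that $f$ has rank at most one. Then there are an expansion $\mathcal U\to\mathcal B$ of $f$ which is a nodal degeneration, and an open substack $\mathfrak M$ of the stack of sheaves on $\mathcal U/\mathcal B$, with the following properties.*

1. *The universal sheaf is log flat over $\mathfrak M$, and has Hilbert polynomial $P$ for the pullback of $H$.*
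2. *$\mathfrak M$ has a good moduli space which is projective over $S$.*
3. *The locus in $\mathfrak M$ where the log structure of $\mathcal B$ is trivial is the stack of log flat $H$-semistable sheaves on $X|_{S^\circ}$ with Hilbert polynomial $P$. If $f$ has no boundary, this locus is all of $\mathfrak M|_{S^\circ}$, which is therefore Simpson's stack.*
4. *If $P$ is primitive, every sheaf in $\mathfrak M$ is simple, and $\mathfrak M$ is a $\mathbb G_m$-gerbe over a Deligne–Mumford stack $\mathbf M$ proper over $S$.*

The construction depends on auxiliary choices. We do not treat $d\ge2$ when $f$ has rank at least two; Remark 4.4.1 shows where the method stops.

For vector bundles on curves, spaces of this kind were constructed by Gieseker [G], Nagaraj–Seshadri [NS] and Schmitt [Sc]. J. Li asked for them on double point degenerations in [Li, §5]. There are constructions for certain degenerations of surfaces [GL, Ku], and for certain two-dimensional sheaves on threefolds [Sh].

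For *quotients* of a fixed sheaf, the properness question raised in [Gi, §4.4] is treated in [LW, MR, KH, KR]. The introduction of [KR] names a logarithmic moduli space of stable sheaves as the next problem. Dell, Hu, Kennedy-Hunt, Manali Rahul and Schimpf [DH] construct a category of logarithmic coherent sheaves and refer to separate work on its moduli, which we have not seen. To our knowledge, neither case of the Main Theorem was known. We do not use the properness of the log Quot space.

### 1.1. Moving the support

The first step is to move the support of the sheaf off the deep strata. We form Simpson's space on a large expansion, and then require each wall of the expansion to divide the support in a prescribed proportion. This is a GIT condition for a torus, so it preserves projectivity. The device is adapted from the work of Gulbrandsen, Halle and Hulek [GHH] on points.

For curves, one round of walls is not enough, because new components of the support appear in the expansion. We show that each round locates further vertices of the tropicalization of the support, so that a bounded number of rounds suffices. The bound uses the projection argument of Nishinou and Siebert [NiS].

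### 1.2. Flattening along the double locus

The second step replaces a sheaf $G$ by quotients $F$ of $\pi^*G$ with $\pi_*F=G$, where $\pi$ inserts chains of $\mathbb P^1$-bundles. On curves this is the idea of [G, NS]. We fix the positions of the chains by a second torus quotient, and prove that its stability condition forces log flatness in every dimension (Theorem 4.3.1).

### 1.3. Examples and applications

Since $\mathfrak M$ is open in a stack of sheaves, its deformation theory over $\mathcal B$ is governed by $\operatorname{Ext}^*(F,F)$. For a degeneration of Calabi–Yau threefolds this gives a virtual class on the special fiber, whose degree computes the genus zero Gopakumar–Vafa invariants of Katz [Ka] (Theorem 5.1.1).

For a log Calabi–Yau surface it gives a smooth normal crossings compactification of the space of stable one-dimensional sheaves transverse to the boundary (Theorem 5.2.1). Compactifying such spaces by sheaves on degenerations was suggested by Takahashi [Ta].

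### 1.4. Notation

The map $X\to\mathscr A^r$ consists of line bundles $\mathcal N_i$ with sections $s_i$. We write $\operatorname{Coh}(\mathcal U/\mathcal B)$ for the stack of flat families of coherent sheaves with proper support, and $[G]$ for the $d$-dimensional cycle of a sheaf $G$. A morphism of stacks is *orbi-projective* if it is proper, relatively Deligne–Mumford and polarized (Definition 6.1.1).

### 1.5. Leitfaden

The proof occupies §§2–4. In the case of rank at most one, §§3.3–3.4 can be skipped. The general lemmas in §6 are independent of the rest and can be consulted as needed.

## 2. Expansions

### 2.1. Fans

For a fan $\Sigma$, let $\mathscr A(\Sigma)$ be the quotient of its toric variety by the dense torus. The points of $\mathscr A(\Sigma)$ are the cones of $\Sigma$. An integral linear form $\chi$ determines a line bundle with a rational section, also written $\chi$. This section is regular at $\sigma$ iff $\chi\ge0$ on $\sigma$, and invertible at $\sigma$ iff $\chi\in\sigma^\perp$.

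For $q\ge0$, let $p:\mathbb R^{r+q}\to\mathbb R^{l+q}$ be the product of the linear map defining $\mathscr A^r\to\mathscr A^l$ with the identity. We call the last $q$ coordinates *parameters*. We consider fans $\Sigma$ and $\Delta$ in the two positive orthants, with respect to sublattices of finite index, such that $p$ is a map of fans. The support of $\Delta$ will always be the whole orthant.

**Definition 2.1.1.** The map $\Sigma\to\Delta$ is *weakly semistable* if $\Delta$ is nonsingular and each cone of $\Sigma$ maps onto a cone of $\Delta$, surjectively on lattice points. In this case
$$\mathcal X=X\times_{\mathscr A^r}\mathscr A(\Sigma)\longrightarrow\mathcal B=S\times_{\mathscr A^l}\mathscr A(\Delta)$$
is called an *expansion* of $f$.

An expansion is log smooth and flat, with reduced fibers [AK, §§4–5]. The stack $\mathcal B$ is log étale over $S$, and its locus of trivial log structure $\mathcal B^\circ$ is isomorphic to $S^\circ$.

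**Lemma 2.1.2 (Abramovich–Karu).** *Given $\Sigma\to\Delta$, there is a weakly semistable $\Sigma'\to\Delta'$ such that $\mathscr A(\Delta')\to\mathscr A(\Delta)$ is orbi-projective, $\Sigma'$ consists of the cones $\sigma\cap p^{-1}(\tau)$ with $\sigma\in\Sigma$ and $\tau\in\Delta'$, and $\mathscr A(\Sigma')$ is finite over $\mathscr A(\Sigma)\times_{\mathscr A(\Delta)}\mathscr A(\Delta')$.*

*Proof.* We recall the construction from [AK, §§4–5]. Choose a nonsingular projective subdivision $\Delta'$ in which each $p(\sigma)$ is a union of cones. Replace its lattice by a sufficiently divisible multiple, and give $\Sigma'$ the inverse image lattice. Then $\mathscr A(\Delta')$ is a root stack of a projective modification of $\mathscr A(\Delta)$, and $\mathscr A(\Sigma')$ is the normalization of the main component of the fibered product. ∎

### 2.2. Cells

Let $b$ be a geometric point of $\mathcal B$ lying over the cone $\tau$, and choose $\beta$ in the relative interior of $\tau$. If $y\in\mathcal X_b$ lies over $\sigma$, its *cell* is the intersection of $p^{-1}(\beta)$ with the relative interior of $\sigma$. We regard this as a relatively open polyhedron in $\mathbb R^r_{\ge0}$. Cells of dimension zero are *vertices*. The non-strict locus of $\mathcal X_b\to b$ consists of the points whose cell is not a vertex.

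The points with a given cell form a *stratum*. A stratum is affine over the corresponding fiber of $X$, since this map is a base change of a representable map from the classifying stack of a torus to a stack with affine diagonal. Hence:

$$\text{A complete subvariety of a stratum has positive $H$-degree.}\tag{2.2.1}$$

Suppose all cells have dimension at most one. A cone of relative dimension one is then given over its image by $\varphi_1\le z$ or by $\varphi_1\le z\le\varphi_2$, with the $\varphi_i$ integral and linear. Thus the expansion is a nodal degeneration. The unbounded cells give its boundary. The bounded one-dimensional cells give its double locus $D$. Near $D$, a fiber is smooth over $xy=0$, where $x$ and $y$ are the monomials $z-\varphi_1$ and $\varphi_2-z$.

**Lemma 2.2.2 (Gillam).** *A flat family of coherent sheaves on a nodal degeneration is log flat if each geometric fiber $F$ has no associated point in the non-strict locus, and satisfies*
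$$\ker(x:F\to F)=yF,\qquad\ker(y:F\to F)=xF$$
*along $D$.*

*Proof.* By [Gi, Theorem 4.1.7, Corollaries 4.1.8 and 7.11.11], we must check two things on geometric fibers: that an equation of the boundary is $F$-regular, and that $(x,y):F/yF\oplus F/xF\to F$ is injective along $D$. The first is clear. The second holds because $xF\cap yF$ is supported on $D$, hence zero. ∎

### 2.3. Cuts

A *cut* is the normalized blowup of an ideal locally generated by two monomials. It subdivides the fan along the *wall* where the two linear forms agree, and the ideal becomes a relatively ample line bundle. We call a line bundle *exceptional* if it lies in the group generated by the ideals of the cuts made so far. We impose the following condition on every sheaf $F$ in our moduli stacks:

$$\chi(F\otimes H^a\otimes E)=P(a)\quad\text{for all }a\in\mathbb Z\text{ and all exceptional }E.\tag{Num}$$

This condition is open and closed.

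We will often add a parameter $u$, corresponding to a line bundle $\Lambda$ with section $t$, and cut by $(t,s)$, where $s$ is a monomial section of a line bundle $\mathcal N$. Let $J$ be the tensor product of the resulting invertible ideal with $\Lambda$. There is a surjection
$$(t',s'):\mathcal O\oplus(\mathcal N^{-1}\otimes\Lambda)\longrightarrow J.\tag{2.3.1}$$
On a fiber, $t'$ vanishes exactly at the points on whose cell the linear form of $s$ is less than $u$. Likewise $s'$ vanishes exactly where it is greater than $u$. If $t\neq0$, then $t'$ is an isomorphism.

## 3. Transverse Supports

### 3.1. Setup

Choose a relatively very ample power $L_0$ of $H$ such that all $L_0\otimes\mathcal N_i^{\pm1}$ are relatively globally generated. Let $n_0=L_0^d\cdot[G]$ for a sheaf $G$ with Hilbert polynomial $P$. Put
$$\kappa=n_0+2r^2n_0^3+1.$$

We make $\kappa$ rounds of cuts. After round $m$ we will have $q_m$ parameters, a projective morphism $X_m\to\mathcal S_m=S\times\mathscr A^{q_m}$, and a relatively very ample bundle $L_m=H^{\nu_m}\otimes E_m$ with $E_m$ exceptional. We start with $X_0=X$ and $q_0=0$. Let $n_m$ be the value of $L_m^d\cdot[G]$ forced by (Num).

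In round $m$, introduce parameters
$$u_{m,i,j}\qquad(1\le i\le r,\ 1\le j\le n_{m-1}).$$
A *grid point of round $m$* is a point $a=(u_{m,1,j_1},\dots,u_{m,r,j_r})$. For every such $a$, and every $\lambda\in\mathbb Z^r$ with $0<\max_i|\lambda_i|\le n_0$, cut along the wall
$$\lambda\cdot(\xi-a)=0,\qquad\xi\in\mathbb R^r,$$
using the two coprime monomials which define it. These cuts include the cuts by $(t_{m,i,j},s_i)$. Take $L_m=(L_{m-1}^{c}\otimes I)^{c'}$, where $I$ is the product of the new ideals and $c,c'$ are large. If $P(0)\ne0$, choose all exponents so that every $\nu_m$ is prime to $P(0)$.

After the last round, apply Lemma 2.1.2. We obtain a projective expansion $\mathcal X\to\mathcal B_0$ on which $L_\kappa$ is relatively ample, and $\mathcal B_0\to\mathcal S_\kappa$ is orbi-projective.

**Definition 3.1.1.** Let $\mathfrak M_0\subseteq\operatorname{Coh}(\mathcal X/\mathcal B_0)$ consist of the $L_\kappa$-semistable sheaves $G$ satisfying (Num) and the following condition for every cut $(t_{m,i,j},s_i)$:

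> **(Deg)** The part of $[G]$ on which $t'$ vanishes identically has $L_{m-1}$-degree at most $j-1$. The part on which $s'$ vanishes identically has $L_{m-1}$-degree at most $n_{m-1}-j$.

Let $\mathcal U_0\subseteq\mathcal X$ be the open set where cells have dimension at most one. Let $\mathfrak M_0'\subseteq\mathfrak M_0$ be the open locus of sheaves supported in $\mathcal U_0$.

**Lemma 3.1.2.** *Let $G\in\mathfrak M_0$, and let $C$ be a component of its support with positive $L_{m-1}$-degree, where $1\le m\le\kappa$. Then the cell of the generic point of $C$ is a grid point of round $m$.*

*Proof.* For each component $C'$, choose a point $\xi(C')$ in the cell of its generic point. Fix $i$, and let $j-1$ be the $L_{m-1}$-degree of the part of $[G]$ where $\xi_i(C')<\xi_i(C)$. Then $j\le n_{m-1}$.

If $u_{m,i,j}>\xi_i(C)$, then $t'$ vanishes on a part of degree at least $j$. If $u_{m,i,j}<\xi_i(C)$, then $s'$ vanishes on a part of degree at least $n_{m-1}-j+1$. Both are excluded by (Deg), so $\xi(C)$ is a grid point. Since $\xi(C)$ was arbitrary, the cell is a single grid point. ∎

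**Lemma 3.1.3.**

1. *A sheaf in $\mathfrak M_0'$ has no associated point in the non-strict locus.*
2. *If $d=0$, or if $f$ has rank at most one, then $\mathfrak M_0'=\mathfrak M_0$.*
3. *Under the hypothesis of the Main Theorem, the part $\mathfrak M_0^\circ$ of $\mathfrak M_0$ over $\mathcal B_0^\circ$ is the stack of log flat $H$-semistable sheaves on $X|_{S^\circ}$ with Hilbert polynomial $P$. It lies in $\mathfrak M_0'$. If $f$ has no boundary, it is all of $\mathfrak M_0|_{S^\circ}$.*

*Proof.* (1) The sheaf is pure, so we need only consider components of its support. A component in the non-strict locus of $\mathcal U_0$ lies in a single stratum. It has positive $L_0$-degree by (2.2.1), which contradicts Lemma 3.1.2.

(2) If $d=0$, use Lemma 3.1.2. If $f$ has rank at most one, then $\mathcal U_0=\mathcal X$.

(3) Over $\mathcal B_0^\circ$ all the $t_{m,i,j}$ are invertible. The ideals of the cuts are therefore trivial away from the locus $X^{[2]}$ where two of the $s_i$ vanish. This locus is empty if $f$ has rank at most one. A log flat sheaf of dimension at most one misses it, since two equations of the boundary would form a regular sequence on the sheaf. Thus all exceptional bundles are trivial along a log flat sheaf. If the sheaf is $H$-semistable, it is $L_\kappa$-semistable and satisfies (Num) and (Deg).

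Conversely, let $G\in\mathfrak M_0^\circ$. In the cases covered by (2), the claim follows from (1). Suppose $d=1$. Over $\mathcal B_0^\circ$ every round makes the same cuts, so $L_1$ is ample there. By Lemma 3.1.2 with $m=2$, no component of $G$ lies in the boundary. The ideal of each cut defines an effective Cartier divisor in the boundary, which has degree zero on $[G]$ by (Num). So $G$ misses all these divisors, and in particular it misses the preimage of $X^{[2]}$. It is therefore a log flat $H$-semistable sheaf on $X$.

Finally, suppose $f$ has no boundary. Over $S^\circ$, the vanishing of some $t_{m,i,j}$ would make the corresponding $t'$ vanish on the whole fiber, contradicting (Deg). ∎

### 3.2. Projectivity

**Proposition 3.2.1.** *The stack $\mathfrak M_0$ is open in $\operatorname{Coh}(\mathcal X/\mathcal B_0)$ and of finite type. There is a good moduli space morphism $\mathfrak M_0\to\mathbf N$ over $\mathcal B_0$, with $\mathbf N$ orbi-projective over $S$. In particular, $\mathfrak M_0$ has a good moduli space projective over $S$.*

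*Proof.* Let $\widetilde{\mathfrak M}$ be the stack of $L_\kappa$-semistable sheaves satisfying (Num). Over a scheme of finite type mapping to $\mathcal B_0$, it has a relatively projective good moduli space, compatible with base change ([Si, Theorem 1.21], [Al]). The GIT polarization is a product of determinants of cohomology, so it is also compatible with base change. Descent gives a good moduli space morphism $\widetilde{\mathfrak M}\to\widetilde{\mathbf N}$ with $\widetilde{\mathbf N}$ projective over $\mathcal B_0$.

We express (Deg) using Chow forms. Fix $(m,i,j)$, and write $n=n_{m-1}$. Choose a vector bundle $W$ on $\mathcal S_{m-1}$ whose pullback surjects onto $L_{m-1}$. Choose vector bundles $W'$ and $W''$ on $S$ whose pullbacks surject onto $L_0$ and $L_0\otimes\mathcal N_i^{-1}$. By (2.3.1), the bundle $W_0=W'\oplus(W''\otimes\Lambda)$ surjects onto $L_0\otimes J$.

Let $\Pi=\mathbb P(W_0)\times\mathbb P(W)^d$ be the product of the bundles of lines. Pull the universal sheaf back to the incidence scheme in $\mathcal X\times\Pi$, where all $d+1$ sections vanish, and take its derived pushforward to $\Pi$. The result is a perfect complex, acyclic at the generic point of each fiber of $\Pi$. By [KM, Chapter II] it has a relative Cartier divisor $\operatorname{Div}$, compatible with base change. This divisor is effective: outside a set of fiberwise codimension two, the complex is a sheaf with a two-term locally free resolution.

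By (Num), the divisor has a fixed multidegree $(n,e,\dots,e)$. Its equation is thus a line subbundle of
$$\operatorname{Sym}^nW_0^\vee\otimes(\operatorname{Sym}^eW^\vee)^{\otimes d}=\bigoplus_{h=0}^n\mathcal E_h\otimes\Lambda^{-h}.$$
Here $h$ is the degree in $W''$, and the bundles $\mathcal E_h$ come from $\mathcal S_{m-1}$.

At a geometric point, this equation is a product over the components $C$ of $[G]$, counted with multiplicity. Specialize the last $d$ sections to general ones. The factor of $C$ becomes
$$\prod_z\big(\ell'(z)t'(z)+\ell''(z)s'(z)\big),\qquad(\ell',\ell'')\in W_0,$$
where $z$ runs over $L_{m-1}^d\cdot C$ points of $C$, which avoid any given proper closed subset. Hence the smallest $h$ that occurs is the first degree in (Deg), and the largest is $n$ minus the second degree. So (Deg) says exactly that the equation lies in the open substack $\mathbb P^{(j)}$ of Lemma 6.2.1.

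Let $\mathbb P$ be the product over $\mathcal S_\kappa$ of all these projective bundles, and let $\mathcal Z\subseteq\mathbb P$ be the open substack where all the conditions hold. Applying Lemma 6.2.1 one round at a time shows that $\mathcal Z\to S$ is orbi-projective.

Since $\mathbb P\to\mathcal S_\kappa$ is representable, the map $\widetilde{\mathfrak M}\to\mathbb P$ factors through $\widetilde{\mathbf N}$. The map $\widetilde{\mathbf N}\to\mathbb P$ is orbi-projective by Lemma 6.1.2. Take $\mathbf N=\widetilde{\mathbf N}\times_{\mathbb P}\mathcal Z$. ∎

### 3.3. Tropical curves

Let $\Gamma$ be a finite collection of points, segments and rays in $\mathbb R^r_{\ge0}$. We call the segments and rays *edges*; they may cross or overlap. Suppose each edge carries a nonzero integer vector parallel to it, given up to sign. Let $\delta(\xi)$ be the sum of the vectors of the edges with endpoint $\xi$, each directed away from $\xi$.

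**Lemma 3.3.1.** *Suppose $\sum_\xi|\delta(\xi)_i|\le n$ for each $i$. Then every edge vector $w$ has $|w_i|\le n$ for all $i$, and at most $2r^2n^3$ points lie on two nonparallel edges.*

*Proof.* The outgoing vectors of the rays have nonnegative entries, and their sum is $\sum_\xi\delta(\xi)$. Attach a ray with vector $-\delta(\xi)$ at each $\xi$ where this is nonzero. We obtain a balanced tropical curve in $\mathbb R^r$ whose rays satisfy $\sum w_i=0$ and $\sum|w_i|\le2n$.

By balancing, the sum of $|w_i|$ over the edges meeting a general hyperplane $\xi_i=c$ is independent of $c$. It is therefore at most $n$, which proves the first claim. It also shows that any hyperplane $\xi_i=c$ contains at most $2n$ points of edges with $w_i\neq0$.

The projection to a coordinate plane is a plane tropical curve whose Newton polygon fits in a square of side $n$. Its dual subdivision has at most $2n^2$ two-dimensional cells. A point on two nonparallel edges maps, for some pair of coordinates $(i,i')$, to the vertex dual to such a cell, and one of its two edges has $w_i\ne0$. So there are at most $\binom r2\cdot2n^2\cdot2n$ such points. ∎

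### 3.4. Specialization

In this subsection $d=1$. Call $G\in\mathfrak M_0'$ *balanced* if, at each point of $D\cap\operatorname{Supp}G$, the parts of $[G]$ on the two branches have the same intersection multiplicity with $D$.

**Theorem 3.4.1.** *Let $R$ be a discrete valuation ring with fraction field $K$, and let $G$ be an $R$-point of $\mathfrak M_0$. If $G_K$ lies in $\mathfrak M_0'$ and is balanced, then the special fiber $G_0$ lies in $\mathfrak M_0'$.*

*Proof.* We may assume $r\ge2$. We are free to extend $R$, so we take it complete with algebraically closed residue field.

By semistable reduction, we may assume there is a proper regular $R$-curve $\mathcal C$, with reduced simple normal crossings special fiber, and a map $g:\mathcal C\to\mathcal X_R$ as follows. The generic fiber is the disjoint union of the normalizations of the geometric components of $[G_K]$, repeated according to multiplicity. Its points over the non-strict locus are rational and have disjoint closures; we call them *marked*. By flatness, $g(\mathcal C_0)=\operatorname{Supp}G_0$.

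**Step 1. The points $\xi_E$.** Let $\tau_0\subseteq\tau$ be the cones of the generic and closed points of $\operatorname{Spec}R\to\mathcal B_0$. The order of vanishing along $R$ is a linear function on $\tau_0^\perp$. Represent it by a vector $\beta_0$, choose $\beta_1$ in the relative interior of $\tau_0$, and put
$$\beta=\beta_0+T\beta_1,\qquad T\gg0.$$
Evaluating generators of the dual cone of $\tau$ shows that $\beta$ is in the relative interior of $\tau$. We use this $\beta$ to define cells.

The generic point of a component of $\mathcal C_K$ lies over a cone $v$ which maps isomorphically onto $\tau_0$, also on lattices. Let $E$ be a component of $\mathcal C_0$ in its closure. There is a unique $\xi_E\in p^{-1}(\beta)$ such that
$$\chi(\xi_E)=\operatorname{ord}_E(\chi)\qquad(\chi\in v^\perp).$$
Indeed, every linear form is the sum of a form in $v^\perp$ and a form pulled back by $p$, and the two prescriptions agree on $p^*\tau_0^\perp$. If $v(\beta_1)$ denotes the point of $v$ over $\beta_1$, then
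$$\xi_E=T\,v(\beta_1)+O(1).\tag{3.4.1}$$

Similarly, a marked point $a$ determines an integer vector $w_a\in\ker p$ with $\chi(w_a)=\operatorname{ord}_a(\chi)$ for $\chi\in v^\perp$. Let $e$ be the cone of $g(a)$. Then $w_a$ points from $v$ into $e$. Its lattice length is the intersection multiplicity of the branch $a$ with the non-strict locus.

**Step 2. The graph.** Define $\Gamma$ to consist of the points $\xi_E$ and the following edges. For a node $E\cap E'$ with $\xi_E\ne\xi_{E'}$, take the segment between these points, with vector $\xi_{E'}-\xi_E$. For a marked point $a$ over the boundary and specializing to $E$, take the ray from $\xi_E$ with vector $w_a$.

Now let $z$ be a point of $\operatorname{Supp}G_K$ on the double locus, with cone $e$. Each $\chi\in e^\perp$ is invertible at $z$. If a marked point over $z$ specializes to $E$, then $\chi(\xi_E)$ is the valuation of $\chi(z)$. So all these points $\xi_E$ lie on one line, parallel to the $w_a$.

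Choose one of them on each side of the double locus, and let $\mu_z$ be the midpoint of the two. For each marked point $a$ over $z$, take the segment from its $\xi_E$ to $\mu_z$, with vector $w_a$. By (3.4.1), $w_a$ points toward $\mu_z$. The vectors at $\mu_z$ sum to zero because $G_K$ is balanced.

For $\chi\in v^\perp$, intersect $\operatorname{div}(\chi)=\sum\chi(w_a)\bar a+\sum\chi(\xi_E)E$ with a component $E$. This shows that $\chi$, evaluated on the sum of the outgoing vectors belonging to $E$, is the degree on $E$ of the line bundle of $\chi$. Both sides vanish for forms pulled back by $p$, so the same holds for every $\chi$. The sum of these vectors is therefore
$$\delta_E=(\mathcal N_1\cdot E,\dots,\mathcal N_r\cdot E).\tag{3.4.2}$$
We have $|\mathcal N_i\cdot E|\le L_0\cdot E$ and $\sum_EL_0\cdot E=n_0$. So Lemma 3.3.1 will apply with $n=n_0$, once Step 3 shows that $\Gamma$ lies in the orthant.

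**Step 3. Comparison with cells.** For a closed point $y\in\mathcal C_0$, define $\Gamma_y$ as follows.

- If $y$ is a smooth unmarked point of $E$, it is $\{\xi_E\}$.
- If $y$ is a node $E\cap E'$, it is the relative interior of $[\xi_E,\xi_{E'}]$.
- If $y\in E$ is the specialization of a marked point, it is the corresponding edge with $\xi_E$ removed.

We claim that $\Gamma_y$ lies in the cell of $g(y)$. Let $\sigma$ be the cone of $g(y)$, and let $\chi$ be one of finitely many generators of its dual cone. We must show that $\chi$ is zero on $\Gamma_y$ if it is invertible at $g(y)$, and positive on $\Gamma_y$ otherwise.

If $\chi\in v^\perp$, this follows from the formula for $\operatorname{div}(\chi)$: near $y$ that divisor is effective, and it is zero exactly when $\chi$ is invertible.

If $\chi\notin v^\perp$, then $\chi$ is not invertible, and $\chi(\xi_E)>0$ by (3.4.1), since $v$ is a face of $\sigma$. This settles the first two cases. In the third, $e$ is also a face of $\sigma$, so $\chi\ge0$ on $e$. Hence $\chi(w_a)\ge0$ for a ray, and $\chi(\mu_z)>0$ for a segment by (3.4.1).

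Only finitely many inequalities are involved, so one $T$ works for all $y$.

**Step 4. Induction on the rounds.** Call $\xi_E$ a *source* if $L_0\cdot E>0$. Let $V$ consist of the sources and the points lying on two nonparallel edges. By Lemma 3.3.1, $|V|\le\kappa$.

Every connected component of $\Gamma$ contains a source. If it contains an edge, minimize a general positive linear form on it. At the minimum, the outgoing vectors have nonzero sum, so this point is a source by (3.4.2). If it is a single point, the corresponding components of $\mathcal C_K$ have no marked points, and they have positive degree by (2.2.1).

By balancing, $\Gamma$ is locally a straight line away from $V$. Its underlying set is thus a graph with vertex set $V$. We show that a vertex joined to a source by a path of $m-1$ edges of this graph is a grid point of round $m$, for $m\le\kappa$. For $m=1$ this follows from Lemma 3.1.2 and Step 3.

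Suppose $\xi$ is a grid point of round $m<\kappa$, and $\xi'\in V$ is adjacent to it. It suffices to find a component $E$ with $\xi_E=\xi'$ and $L_m\cdot E>0$, since Lemma 3.1.2 then applies. If $\xi'$ is a source, such an $E$ exists, because a curve not contracted in $X$ is not contracted in $X_m$.

Otherwise, some edge $\epsilon$ through $\xi'$ is not parallel to the line $\xi\xi'$. This line has a direction vector $w$ with $|w_i|\le n_0$. It is an intersection of walls of round $m$, namely those through $\xi$ with normals $w_ie_{i'}-w_{i'}e_i$. So some wall $\chi=0$ of round $m$ contains $\xi'$ but not $\epsilon$.

Let $y\in\mathcal C_0$ be the point giving rise to $\epsilon$. By Step 3, $\chi$ has constant sign on $\Gamma_y$, so it does not vanish there. Hence $\xi'=\xi_E$ for a component $E$ through $y$. The point $y$ and a general point of $E$ then lie over different cones of the fan of $X_m$. So $E$ is not contracted in $X_m$, and $L_m\cdot E>0$, as required.

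Every point of $V$ is therefore a grid point of some round, and $\Gamma$ lies in a union of lines which are intersections of walls. A cell which meets a wall is contained in it. So every cell meeting $\Gamma$ has dimension at most one, and Step 3 gives $g(\mathcal C_0)\subseteq\mathcal U_0$. ∎

**Remark 3.4.2.** Apply Step 2 to a constant family. The vectors of the rays sum to $(\mathcal N_i\cdot[G])_i$. So if $G$ is balanced and this vector is nonzero, then $\operatorname{Supp}G$ meets the boundary of $\mathcal U_0$.

## 4. Log Flat Sheaves

In §§4.1–4.3 the dimension $d$ is arbitrary, and all expansions are nodal degenerations.

### 4.1. Contractions

Let $\mathcal U'\to\mathcal B'$ be obtained from $\mathcal U\to\mathcal B$ by adding parameters, making cuts which subdivide only bounded cells, and applying Lemma 2.1.2. The map
$$\pi:\mathcal U'\to\mathcal U\times_{\mathcal B}\mathcal B'$$
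is projective. It is an isomorphism away from the double locus, and its fibers are points or reduced chains of projective lines.

On such a chain, a line bundle has no $H^1$ if it has degree $-1$ on at most one component and degree zero on the others. Since $R^1\pi_*$ is right exact and commutes with base change, we obtain the following on each geometric fiber $Y$ of $\mathcal U'\to\mathcal B'$.

> **(4.1.1)** Let $Y'\subseteq Y$ be a union of components which meets each fiber of $\pi$ in a subchain, a point, or the empty set. Let $\mathcal L$ be a line bundle on $Y'$ with degrees as above. If $F$ is $\pi$-globally generated, then $R^1\pi_*$ vanishes on every quotient of $F\otimes\mathcal L$.

**Lemma 4.1.2.** *Let $\mathfrak N\subseteq\operatorname{Coh}(\mathcal U/\mathcal B)$ be an open substack of finite type, whose sheaves satisfy* (Num) *and have no associated point in the non-strict locus. Let $\mathfrak N'\subseteq\operatorname{Coh}(\mathcal U'/\mathcal B')$ consist of the $\pi$-globally generated sheaves $F$ satisfying* (Num) *with $\pi_*F\in\mathfrak N$. Then $\mathfrak N'$ is open, and*
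$$\pi_*:\mathfrak N'\to\mathfrak N\times_{\mathcal B}\mathcal B'$$
*is projective. The sheaves in $\mathfrak N'$ have no associated point in the non-strict locus.*

*Proof.* Suppose one fiber of a flat family $F$ is $\pi$-globally generated. Then $R^1\pi_*$ vanishes on it by (4.1.1). Near that fiber, $\pi_*F$ is therefore flat and commutes with base change, and $F$ is $\pi$-globally generated. So $\mathfrak N'$ is open.

Let $G$ be a family in $\mathfrak N\times_{\mathcal B}\mathcal B'$ over a scheme $T$. The quotients $F$ of $\pi^*G$ satisfying (Num) form a projective $T$-scheme, because $\pi^*G$ has proper support and some $H^a\otimes E$ is ample. The fiber of $\mathfrak N'$ over $T$ is the open subscheme where $G\to\pi_*F$ is an isomorphism.

We show that this subscheme is also closed. Consider a quotient over a discrete valuation ring whose generic fiber belongs to it. Away from $D$, the map $G\to\pi_*F$ is a surjection of flat sheaves which is generically an isomorphism, hence an isomorphism. So the kernel of $G_0\to\pi_*F_0$ is supported on $D$, and must vanish. The two sheaves have the same Hilbert polynomial by (Num), so the map is an isomorphism.

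Finally, the non-strict locus of $\mathcal U'$ is finite over that of $\mathcal U$. A nonzero subsheaf of $F$ supported on the former would give a nonzero subsheaf of $G$ supported on the latter. ∎

### 4.2. Setup

First cut $\mathcal U_0$ by the ideal $(x,y)$ of its double locus, and apply Lemma 2.1.2. This gives $\mathcal U_1\to\mathcal B_1$, in which each bounded cell has been divided at its midpoint. Let $\mathfrak M_1$ be obtained from $\mathfrak M_0'$ by Lemma 4.1.2.

Define a *height* function on the fan of $\mathcal U_1$. It is $\min(x,y)$ on the cones coming from bounded cells of $\mathcal U_0$, and zero on the others. It is continuous and integral, so it defines a line bundle $\mathcal N$ with a section $s$.

Each bounded one-dimensional cell of $\mathcal U_1$ rises, with slope one, from a vertex of height zero to a midpoint. We call the closure of the stratum of a midpoint a *peak*. In each fiber, distinct peaks are disjoint.

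For geometric points $G$ of $\mathfrak M_1$, consider all quotients
$$G\oplus(G\otimes\mathcal N^{-1})\to\bar G$$
with the same Hilbert polynomial as $G$, for a fixed ample bundle $H^a\otimes E$ on $\mathcal U_1$. The following sheaves form a bounded family:

- $G$, $G\otimes\mathcal N^{-1}$ and $\bar G$;
- the kernel of the quotient map, and the kernels of its restrictions to the two summands;
- the sheaves $I_ZG$, where $Z$ is a union of peaks.

Choose a power $A$ of the ample bundle such that all these sheaves, twisted by $A$, are globally generated and have no higher cohomology. Write $\Gamma_A(-)=H^0(-\otimes A)$, and let $n=\dim\Gamma_A(G)$.

Now add parameters $u_1,\dots,u_n$, cut by the ideals $(t_j,s)$, and apply Lemma 2.1.2. This gives $\mathcal U_2\to\mathcal B_2$, whose cells have been divided at the heights $u_j$, and a contraction $\pi$ to $\mathcal U_1$. Let $\mathfrak Q$ be obtained from $\mathfrak M_1$ by Lemma 4.1.2.

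For $F\in\mathfrak Q$, put $G=\pi_*F$ and $\bar G_j=\pi_*(F\otimes J_j)$. On a chain, $J_j$ has degree one on the component of height $u_j$, if there is one, and degree zero on the others. The kernel of (2.3.1) is $J_j^{-1}\otimes\mathcal N^{-1}\otimes\Lambda_j$. So (4.1.1) shows that
$$G\oplus(G\otimes\mathcal N^{-1}\otimes\Lambda_j)\to\bar G_j$$
is surjective. By (Num), $\bar G_j$ has the Hilbert polynomial of $G$. Applying $\Gamma_A$ therefore gives a surjection
$$(t_j',s_j'):V'\oplus(V''\otimes\Lambda_j)\to W_j.\tag{4.2.1}$$
Here $V'$, $V''$ and $W_j$ are vector bundles of rank $n$, and the first two come from $\mathfrak M_1$.

**Definition 4.2.2.** Let $\mathfrak M_2\subseteq\mathfrak Q$ be the open substack where the maps in (4.2.1) satisfy
$$\operatorname{rk}s_j'\ge j,\qquad\operatorname{rk}t_j'\ge n-j+1\qquad(1\le j\le n).\tag{Rk}$$

**Proposition 4.2.3.** *The map $\mathfrak M_2\to\mathfrak M_0'$ is orbi-projective.*

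*Proof.* The Plücker vector of (4.2.1) is a line in
$$\bigoplus_h\textstyle\bigwedge^{n-h}V'^\vee\otimes\bigwedge^hV''^\vee\otimes\Lambda_j^{-h}.$$
The largest $h$ that occurs in it is $\operatorname{rk}s_j'$, and the smallest is $n-\operatorname{rk}t_j'$. Thus (Rk) is again the condition of Lemma 6.2.1.

The stack $\mathfrak Q$ is orbi-projective over $\mathfrak M_1\times\mathscr A^n$. Arguing as at the end of Proposition 3.2.1, we see that $\mathfrak M_2\to\mathfrak M_1$ is orbi-projective. So is $\mathfrak M_1\to\mathfrak M_0'$, by Lemmas 2.1.2 and 4.1.2. ∎

### 4.3. The rank criterion

**Theorem 4.3.1.** *The universal sheaf on $\mathfrak M_2$ is log flat.*

*Proof.* Let $F\in\mathfrak M_2$ be a sheaf on a geometric fiber $Y$, and fix $\beta$ as in §2.2. By Lemmas 2.2.2 and 4.1.2, we need only compute the kernels of $x$ and $y$ along the double locus.

Let $c$ be a real number which is not the height of a vertex. Let $Y_{<c}$ and $Y_{>c}$ be the unions of the components of height below and above $c$. Let $I_{<c}$ and $I_{>c}$ be their ideals, and $D_c$ their intersection. Define
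$$a(c)=\operatorname{rk}\big(V'\to\Gamma_A(F|_{Y_{>c}})\big),\qquad b(c)=\operatorname{rk}\big(V''\to\Gamma_A(F\otimes\mathcal N^{-1}|_{Y_{<c}})\big).$$
Then $a$ is nonincreasing and $b$ is nondecreasing. We write $c^+$ and $c^-$ for numbers slightly above and below $c$.

**Step 1. Upper bounds.** On $Y_{<u_j^-}$, the section $t_j'$ vanishes and $s_j'$ is invertible. So the map defining $b(u_j^-)$ factors through $W_j/t_j'V'$. Together with the symmetric statement, (Rk) gives
$$b(u_j^-)\le j-1,\qquad a(u_j^+)\le n-j.\tag{4.3.1}$$

**Step 2. Lower bounds.** Let $c=u_j^+$, and put $F'=F\otimes\mathcal N^{-1}$. The section $s_j'$ vanishes on $Y_{>c}$ and is invertible elsewhere. Near $D_c$ it is the coordinate $x$, because the height has slope one, and $I_{<c}=(y)$ there.

Let $\mathcal K$ be the kernel of $s_j'$ on $F'$. It contains $I_{<c}F'$, and the quotient is supported on $D_c$, where it is $\ker(x)/yF'$. Hence
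$$b(u_j^+)=n-\dim\Gamma_A(I_{<c}F')\ \ge\ n-\dim\Gamma_A(\mathcal K)=\operatorname{rk}s_j'\ \ge\ j.\tag{4.3.2}$$

Suppose $b(u_j^+)=j$. Then $\Gamma_A(I_{<c}F')=\Gamma_A(\mathcal K)$. The sheaf $\pi_*\mathcal K$ is the kernel of $G\otimes\mathcal N^{-1}\to\bar G_j$, so its twist by $A$ is globally generated. It follows that $\pi_*(I_{<c}F')=\pi_*\mathcal K$.

Now $I_{<c}=\mathcal O_{Y_{>c}}(-D_c)$, so $R^1\pi_*(I_{<c}F')=0$ by (4.1.1). Therefore $\pi_*(\mathcal K/I_{<c}F')=0$. Since $\pi$ is finite on $D_c$, we conclude that
$$b(u_j^+)=j\quad\Longrightarrow\quad\ker(x)=yF\ \text{ along }D_{u_j^+}.\tag{4.3.3}$$

The same argument, applied to $t_j'$ and $I_{>c}$ with $c=u_j^-$, gives $a(u_j^-)\ge n-j+1$ and
$$a(u_j^-)=n-j+1\quad\Longrightarrow\quad\ker(y)=xF\ \text{ along }D_{u_j^-}.\tag{4.3.4}$$

**Step 3. Comparison.** If $i<j$, then $b(u_i^-)<b(u_j^+)$ by (4.3.1) and (4.3.2). Hence $u_1\le\dots\le u_n$. Combining the upper and lower bounds with monotonicity gives
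$$b(c)=j\quad\text{and}\quad a(c)=n-j\qquad\text{for }u_j<c<u_{j+1}.\tag{4.3.5}$$

We also have $b(u_1^-)=0$ and $a(u_n^+)=0$. The spaces $V'$ and $V''$ generate $F\otimes A$ and $F'\otimes A$. So the support of $F$ misses $Y_{<u_1^-}$ and $Y_{>u_n^+}$.

**Step 4. Conclusion.** Let $z$ be a point of $\operatorname{Supp}F$ on the double locus. Its cell runs from a height $c_1$ to a height $c_2>c_1$, with no $u_j$ strictly between them. By Step 3,
$$u_j\le c_1<c_2\le u_{j+1}$$
for some $1\le j<n$. The lower endpoint of the cell has height zero or was made by a cut. In either case $c_1=u_j$.

Suppose $c_2<u_{j+1}$. Then the upper endpoint is a midpoint, and $\pi(z)$ lies on its peak. Let $Z$ be the union of the peaks of height greater than $c_2$. It contains $\pi(Y_{>c_2^+})$ but not $\pi(z)$.

Since $I_ZG\otimes A$ is globally generated, some element of $\Gamma_A(I_ZG)\subseteq V'$ has nonzero image in the fiber of $F\otimes A$ at $z$. It vanishes on $Y_{>c_2^+}$ but not on $Y_{>c_2^-}$. Thus $a(c_2^-)>a(c_2^+)$, contradicting (4.3.5).

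So $c_2=u_{j+1}$. By (4.3.5), we may apply (4.3.3) with index $j$ and (4.3.4) with index $j+1$. These give $\ker(x)=yF$ and $\ker(y)=xF$ at $z$. ∎

### 4.4. Proof of the Main Theorem

After twisting all sheaves by a power of $H$, we may assume $P(0)\ne0$. Take $\mathcal U=\mathcal U_2$ and $\mathcal B=\mathcal B_2$.

We first show that $\mathfrak M_2\to\mathfrak M_0$ is orbi-projective. If $d=0$, or if $f$ has rank at most one, this follows from Proposition 4.2.3 and Lemma 3.1.3(2).

Suppose $d=1$. Let $F\in\mathfrak M_2$ have image $G\in\mathfrak M_0'$. At a point of the double locus of $\mathcal U_2$, log flatness makes $x$ regular on $F/yF$ and $y$ regular on $F/xF$. So the parts of $[F]$ on the two branches meet $D$ with the same multiplicity, namely the length of $F|_D$.

Along the chain over a point of $\mathcal U_0$, these multiplicities are all equal. Indeed, the part of $[F]$ on each inserted component is a sum of fibers, each meeting both ends once. Since $F$ and $G$ agree away from the chains, $G$ is balanced.

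By Theorem 3.4.1, an $R$-point of $\mathfrak M_0$ whose generic point lifts to $\mathfrak M_2$ lies in $\mathfrak M_0'$. Proposition 4.2.3 and the valuative criterion now show that $\mathfrak M_2\to\mathfrak M_0$ is orbi-projective.

Next we normalize its polarization $\mathcal L$. By construction, $\mathcal L$ is a product of line bundles pulled back from the stacks $\mathscr A(\Delta)$ and of powers of bundles $\det R\Gamma(F\otimes H^a\otimes E)$, with $E$ exceptional. Divide each of the latter by $\det R\Gamma(G\otimes H^a)$, which comes from $\mathfrak M_0$. Then $\mathcal L$ is still a polarization, and scalars act on it with weight zero by (Num).

Over $\mathfrak M_0^\circ$ there is no double locus and the height is zero, so (Rk) says that all $t_j\ne0$. Hence $\mathfrak M_2\to\mathfrak M_0$ is an isomorphism over $\mathfrak M_0^\circ$. The bundle $\mathcal L$ is trivial there, because the exceptional bundles are trivial along the supports. Moreover $\mathfrak M_0^\circ$ is the preimage of an open substack of $\mathbf N$, hence of an open subset of the good moduli space of $\mathfrak M_0$.

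Let $\mathfrak M\subseteq\mathfrak M_2$ be the open substack given by Lemma 6.3.1. Statement (1) is Theorem 4.3.1 together with (Num). Statement (2) follows from Lemma 6.3.1 and Proposition 3.2.1. Statement (3) follows from the previous paragraph and Lemma 3.1.3(3).

Finally, suppose $P$ is primitive, and put $\nu=\nu_\kappa$. Then the polynomial $a\mapsto P(\nu a)$ is primitive too. A prime dividing $\nu$ does not divide $P(0)$. For any other prime $\ell$, the function $P\bmod\ell$ is periodic with period a power of $\ell$, so it takes the same values on $\nu\mathbb Z$ as on $\mathbb Z$.

It follows that all sheaves in $\mathfrak M_0$ are stable, so $\mathfrak M_0\to\mathbf N$ is a $\mathbb G_m$-gerbe. For a $\pi$-globally generated sheaf, $\operatorname{End}F\to\operatorname{End}\pi_*F$ is injective. So the sheaves in $\mathfrak M_2$ are simple.

Let $\mathbf M$ be the rigidification of $\mathfrak M_2$ along the scalars. Then $\mathfrak M_2=\mathbf M\times_{\mathbf N}\mathfrak M_0$, and $\mathcal L$ descends to $\mathbf M$. Thus $\mathbf M$ is orbi-projective over $\mathbf N$, hence over $S$. In particular $\mathfrak M=\mathfrak M_2$, and (4) follows. ∎

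**Remark 4.4.1.** The proof depends on the vanishing (4.1.1), which fails when the support passes through deeper strata. Let $G=(g_1,g_2)\subseteq k[x,y,t]$ be generated by two general cubic forms. It is a flat family of torsion-free sheaves on $\mathbb A^2$, parameterized by $t$, and $G_0$ is not log flat for the coordinate axes.

Let $\pi$ be the blowup of the origin, with exceptional divisor $E$. The strict transform $F$ of $G$ has a resolution $0\to\mathcal O(3E)\to\mathcal O^2\to F\to0$. Hence $R^1\pi_*F=R^2\pi_*\mathcal O(3E)\ne0$.

## 5. Examples and Applications

A log flat sheaf $F$ on an expansion is perfect, because it is flat over a stack over which the expansion is smooth. The dualizing sheaf of a fiber of $\mathcal U$ is $\omega(-\partial)$. Here $\omega$ is the pullback of the relative log canonical bundle of $f$, and $\partial$ is the boundary.

### 5.1. Calabi–Yau threefolds

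**Setup:** Let $S$ be a smooth connected curve with log structure at a point $o$. Suppose $f$ has relative dimension three, no boundary, and trivial relative log canonical bundle. Let $P$ be primitive, and assume the hypothesis of the Main Theorem.

The stack $\mathcal B$ is smooth and irreducible. Its fiber over $o$ is a divisor $\sum_\rho m_\rho\mathcal B_\rho$. Here $\rho$ runs over the rays of $\Delta$, and $m_\rho\in\mathbb N$ is the image of the primitive generator of $\rho$. Let $\mathbf M_\rho$ be the part of $\mathbf M$ over $\mathcal B_\rho$.

**Theorem 5.1.1.** *The map $\mathbf M\to\mathcal B$ has a perfect obstruction theory of rank zero. For $s\ne o$ it induces the usual virtual class on the Simpson space $\mathbf M_s$ of $X_s$, and*
$$\deg[\mathbf M_s]^{\rm vir}=\sum_{m_\rho>0}m_\rho\deg[\mathbf M_\rho]^{\rm vir}.$$
*For $P(a)=na+1$, the left side is the sum of Katz's genus zero Gopakumar–Vafa invariants of $X_s$ over the curve classes of degree $n$.*

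*Proof.* Since $\mathfrak M$ is open in $\operatorname{Coh}(\mathcal U/\mathcal B)$, the Atiyah class gives it the usual relative obstruction theory, with tangent complex $R\operatorname{Hom}(F,F)[1]$.

The sheaf $F$ is perfect and simple, and the dualizing sheaf is trivial. By Serre duality, $\operatorname{Ext}^i(F,F)$ vanishes for $i\notin[0,3]$ and is one-dimensional for $i=0,3$. As in [HT, §4.4], we remove these two terms using the identity and its Serre dual. The truncation $\tau^{[1,2]}R\operatorname{Hom}(F,F)$ is perfect of amplitude $[1,2]$ and has weight zero. It therefore descends to a perfect obstruction theory on $\mathbf M$, whose rank is zero by duality.

Define the virtual classes as the virtual pullbacks of $[\mathcal B]$, $[\mathcal B_s]$ and $[\mathcal B_\rho]$. Virtual pullback commutes with Gysin maps and with pushforward along closed embeddings [Ma]. So the Gysin restriction of $[\mathbf M]^{\rm vir}$ to $s$ is $[\mathbf M_s]^{\rm vir}$, and its restriction to $o$ is $\sum m_\rho[\mathbf M_\rho]^{\rm vir}$. These have the same degree because $\mathbf M$ is proper over $S$. The last statement is the definition in [Ka]. ∎

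For a double point degeneration, the theorem applies equally to sheaves supported on surfaces and to torsion-free sheaves of any rank.

### 5.2. Log Calabi–Yau surfaces

Let $X$ be a smooth projective surface with a simple normal crossings divisor $B$ such that $-(K_X+B)$ is base point free. For example, $B$ may be anticanonical, such as the boundary of a toric surface. Fix a numerical curve class $\gamma$ with $B\cdot\gamma>0$, and an integer $\chi$ prime to $H\cdot\gamma$.

Let $M^\circ$ be the space of stable one-dimensional sheaves with these invariants whose support contains no component and no node of $B$. Let $\mathbf M_\gamma\subseteq\mathbf M$ be the open and closed substack where the pushforward of $[F]$ to $X$ has class $\gamma$.

**Theorem 5.2.1.** *The stack $\mathbf M_\gamma$ is a smooth proper Deligne–Mumford stack with projective coarse space. It contains $M^\circ$ as the complement of a normal crossings divisor.*

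*Proof.* Here $\mathcal B=\mathscr A(\Delta)$ with $\Delta$ nonsingular. By the Main Theorem, it suffices to show that $\mathbf M_\gamma\to\mathcal B$ is smooth. The obstructions lie in
$$\operatorname{Ext}^2(F,F)=\operatorname{Hom}(F,F\otimes\omega(-\partial))^\vee.$$

Multiply a general section of $-(K_X+B)$ by the equation of $\partial$. The product is $F$-regular, so it embeds this Hom space in $\operatorname{End}F=k$. The image consists of endomorphisms vanishing on $F|_\partial$. By Remark 3.4.2, the support of $F$ meets $\partial$, so the image does not contain the identity. Hence the obstruction space is zero. ∎

## 6. Stacks

All stacks in this section are of finite type over $k$.

### 6.1. Definitions

**Definition 6.1.1.** A morphism $\mathcal Y\to\mathcal Z$ is *orbi-projective* if it is proper and relatively Deligne–Mumford, and if it admits a *polarization*. This is a line bundle on $\mathcal Y$ whose restriction to each geometric fiber has a power descending to an ample bundle on the coarse space.

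Projective morphisms and root stacks are examples.

**Lemma 6.1.2.** *Orbi-projective morphisms are stable under base change and composition. If a composition $\mathcal Y\to\mathcal Z\to\mathcal W$ is orbi-projective, and $\mathcal Z\to\mathcal W$ is representable and separated, then $\mathcal Y\to\mathcal Z$ is orbi-projective with the same polarization.*

*Proof.* The statements about properness and the Deligne–Mumford property are standard. For polarizations, work on a smooth atlas of the target and pass to coarse spaces, where they become the usual facts about relatively ample bundles. In particular, a composition is polarized by the first polarization tensored with a high power of the second. ∎

### 6.2. A torus quotient

Let $\mathcal E_0,\dots,\mathcal E_n$ be vector bundles on a stack $\mathcal T$, and let $(\Lambda,t)$ be the universal line bundle with section on $\mathscr A^1$. Let $\mathbb P\to\mathcal T\times\mathscr A^1$ be the bundle of lines $[c_0:\dots:c_n]$ in $\bigoplus_h\mathcal E_h\otimes\Lambda^{-h}$.

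For $1\le j\le n$, let $\mathbb P^{(j)}\subseteq\mathbb P$ be the open substack where both of the following hold:

- $c_h\ne0$ for some $h\ge j$;
- either $t\ne0$, or $c_h\ne0$ for some $h<j$.

**Lemma 6.2.1.** *The map $\mathbb P^{(j)}\to\mathcal T$ is orbi-projective. It is polarized by the tensor product of $\mathcal O(2)$ with a power of $\Lambda$.*

*Proof.* We may assume $\mathcal T$ is affine. Then $\mathbb P=[(\mathbb A^1\times\mathbb P(\bigoplus\mathcal E_h))/\mathbb G_m]$, where $t$ has weight $1$ and the coordinates of $c_h$ have weight $-h$.

Linearize $\mathcal O(2)$ so that a monomial $t^ec_{h_1}\cdots c_{h_{2a}}$ is invariant iff $\sum h_i=(2j-1)a+e$. The semistable locus is then exactly the stated one. Its stabilizers are finite, so every semistable point is stable. The invariants of degree zero are the functions on $\mathcal T$, so the GIT quotient is projective over $\mathcal T$. ∎

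### 6.3. Relative GIT

**Lemma 6.3.1.** *Let $\phi:\mathcal Z\to Z$ be a good moduli space with $Z$ quasi-projective, and let $g:\mathcal Y\to\mathcal Z$ be orbi-projective with polarization $\mathcal L$. Let $\mathcal Y^{\rm ss}$ be the union of the nonvanishing loci of the sections of positive powers of $\mathcal L$ defined over open subsets of $Z$. Then $\mathcal Y^{\rm ss}$ has a good moduli space projective over $Z$. It contains the preimage of every open subset of $Z$ over which $\mathcal L$ is trivial.*

*Proof.* This is the usual construction; see [Al]. After replacing $\mathcal L$ by a power, the algebra $\mathcal R=\bigoplus_ag_*\mathcal L^a$ is finitely generated, and $\mathcal Y\to\operatorname{Proj}_{\mathcal Z}\mathcal R$ is the relative coarse space.

The scheme $\operatorname{Spec}_Z\phi_*\mathcal R$ is the good moduli space of $\operatorname{Spec}_{\mathcal Z}\mathcal R$. So $\phi_*\mathcal R$ is finitely generated [Al, Lemma 4.14 and Theorem 4.16].

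Let $\sigma$ be a local homogeneous section of $\phi_*\mathcal R$ of positive degree. Its nonvanishing locus in $\operatorname{Proj}_{\mathcal Z}\mathcal R$ is affine over the corresponding open substack of $\mathcal Z$. Hence its nonvanishing locus in $\mathcal Y$ has good moduli space $\operatorname{Spec}(\phi_*\mathcal R)_{(\sigma)}$. These glue to a good moduli space $\mathcal Y^{\rm ss}\to\operatorname{Proj}_Z\phi_*\mathcal R$. The last assertion is immediate from the definition. ∎
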